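\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Logvinenko-Sereda type theorem for high Landau levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

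\begin{abstract}
We bound the $L^2$-norm of eigenfunctions of the planar Landau operator by their $L^2$-norm on an arbitrary measurable set. For the $n$-th Landau level, the optimal constant is shown to be governed by one geometric quantity, the least density of the set in a cyclotron ring, up to a loss that is quasi-polynomial in $\log n$. For thick sets, this lowers the known bound $\ee^{C\sqrt n}$ to $(\log n)^{C\log\log n}$. As a consequence, the Schr\"odinger equation in a constant magnetic field is observable with an arbitrarily small loss of derivatives exactly from thick sets, and a potential with thick support displaces the $n$-th Landau level by at least $n^{-o(1)}$.

The proof replaces Bernstein-type inequalities by Jensen's inequality along cyclotron orbits, combined with an $L^2$-estimate for the interference between different orbits.
\end{abstract}

\maketitle

\section{Introduction and main results}

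One form of the uncertainty principle says that a function with restricted spectrum cannot be small on a set that is well spread out. The relevant sets are the thick ones: a measurable set $\omega\subset\RR^d$ is \emph{$(\theta,\varrho)$-thick} if it occupies at least the proportion $\theta>0$ of every axis-parallel cube of side length $\varrho$. By the theorem of Panejah, Kacnel'son and Logvinenko-Sereda~\cite{LS74}, these are precisely the sets on which the $L^2$-norm of band-limited functions is comparable to their full norm; see also~\cite{HJ94}. The optimal form of the constant is due to Kovrijkine~\cite{Kov01}.

Egidi and Seelmann~\cite{ES21} extended Kovrijkine's method to spectral subspaces of self-adjoint operators that obey Bernstein-type inequalities, and they asked which other operators can be reached. An important addition has been the Landau operator
\[
 H_B=\bigl(-i\nabla-\tfrac B2(-x_2,x_1)\bigr)^2\quad\text{in }L^2(\RR^2),\qquad B>0 .
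\]
Its spectrum consists of the infinitely degenerate Landau levels $\Lambda_n=(2n+1)B$, $n\in\NN_0$. We denote the corresponding eigenprojections by $P_n$.

\begin{thm}[Pfeiffer-T\"aufer~\cite{PT23}]\label{thm:PT}
Let $\omega\subset\RR^2$ be $(\theta,\varrho)$-thick. Then every $u\in\Ran(P_0+\dots+P_n)$ satisfies
\[
 \|u\|^2_{L^2(\RR^2)}\le\Bigl(\frac C\theta\Bigr)^{C(1+\varrho\sqrt{\Lambda_n}+\varrho^2B)}\|u\|^2_{L^2(\omega)} .
\]
Thickness is necessary for an inequality of this kind.
\end{thm}

Higher dimensions are treated in~\cite{OT26}. Growth of the form $\ee^{C\sqrt{\Lambda_n}}$ suffices for the control of the heat equation, because dissipation compensates for it. In quantum mechanical problems there is no dissipation. What matters there is the constant for a \emph{single} level,
\[
 c_n(\omega):=\inf\bigl\{\|u\|^2_{L^2(\omega)}\colon u\in\Ran P_n,\ \|u\|_{L^2(\RR^2)}=1\bigr\},
\]
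and its behaviour for large $n$. This number decides the observability of the Schr\"odinger equation. Its positivity underlies Wegner estimates~\cite{CHKR04} and the displacement of Landau levels by potentials of fixed sign~\cite{KR09}. It is also the sampling constant of the short-time Fourier transform with the $n$-th Hermite window, equivalently of the $n$-th true polyanalytic Fock space. In that language, thick sets were studied in~\cite{JPR87} for $n=0$ and in~\cite{JS21} for general $n$.

To the best of our knowledge, the strongest available bound for general thick sets is $c_n(\omega)\ge\ee^{-C\sqrt{n+1}}$, which follows from Theorem~\ref{thm:PT}. Kovrijkine's method cannot be expected to give more, since the constants in a Bernstein-type inequality reflect the height of an energy interval and not its length. On the other hand, one expects the energy to play almost no role for a single level. For spherical harmonics, a corresponding expectation is the tubular geometric control conjecture of Wang, Xu and Zhang~\cite[Conjecture~20]{WXZ25}. For the non-magnetic Schr\"odinger equation in the plane, observability from rough sets is proved in~\cite{LM23} under a periodicity assumption.

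\subsection{A Logvinenko-Sereda-type theorem}
Identify $\RR^2$ with $\CC$, and put
\[
 k_n(z):=\frac{|z|^{2n}}{n!}\,\ee^{-|z|^2},\qquad
 \gamma_n(\omega):=\inf_{y\in\RR^2}\frac B{2\pi}\int_\omega k_n\bigl(\sqrt{B/2}\,(x-y)\bigr)\dd x .
\]
The integrand, with its prefactor, is a probability density concentrated on a ring of radius $\sqrt{2n/B}$ and width about $B^{-1/2}$. The radius is that of the classical cyclotron orbit, and $y$ is its \emph{guiding centre}. So $\gamma_n(\omega)$ is the least density of $\omega$ in a cyclotron ring. Each of these densities is of the form $|u|^2$ with $u\in\Ran P_n$, whence $c_n(\omega)\le\gamma_n(\omega)$. Our main result is a converse.

\begin{thm}\label{thm:main}
There is a universal constant $C>0$ with the following property. Let $B>0$ and $n\in\NN_0$, and let $\omega\subset\RR^2$ be measurable with $\gamma:=\gamma_n(\omega)>0$. Then
\begin{equation}\label{eq:main}
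 \exp\Bigl(-\frac C{\gamma^2}\bigl(\log\log(n+16)\bigr)^2\Bigr)\le c_n(\omega)\le\gamma .
\end{equation}
Moreover,
\begin{equation}\label{eq:poly}
 c_n(\omega)\ge\bigl(70(n+1)\bigr)^{-1/(2\gamma)} .
\end{equation}
\end{thm}

No regularity or periodicity of $\omega$ is assumed. The set may depend on $n$, may oscillate on every scale down to the wavelength, and may have holes comparable to the cyclotron radius. The number $\gamma_n(\omega)$ sees none of the fine structure of $\omega$, and the theorem says that the eigenfunctions gain very little from it.

\begin{rmk}
The lower bound in~\eqref{eq:main} still tends to zero. We do not know whether $c_n(\omega)$ can be bounded from below in terms of $\gamma_n(\omega)$ alone.
\end{rmk}

The proof has two ingredients. The first is that, about any centre, the angular momenta occurring in $\Ran P_n$ are bounded on one side. The restriction of an eigenfunction to a circle therefore lies in a Hardy space, and Jensen's inequality compares the eigenfunction with each of its localisations in the guiding centre, at no cost in $n$. This already gives~\eqref{eq:poly}. The use of subharmonicity in uncertainty principles is classical, see~\cite{HJ94}.

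The second ingredient is that the intensities of many such localisations add up to a function with almost no fine structure. This is a version of C\'ordoba's $L^2$-argument~\cite{Cor77} and of the high-low method of~\cite{GSW19,GMW24}. In our setting it reduces to an identity for the Weyl operators.

Section~\ref{sec:tools} develops both ingredients and proves~\eqref{eq:poly}. The proof of~\eqref{eq:main} occupies Section~\ref{sec:proof}. Standard formulas and an elementary geometric lemma are placed in Appendix~\ref{sec:aux}.

\subsection{Applications and examples}

\subsubsection{Thick sets}
By Lemma~\ref{lem:thick} below, a $(\theta,\varrho)$-thick set satisfies $\gamma_n(\omega)\ge c\,\theta\,\ee^{-32B\varrho^2}$ for all $n$. Theorem~\ref{thm:main} thus has the following consequence.

\begin{cor}\label{cor:thick}
Let $\omega\subset\RR^2$ be $(\theta,\varrho)$-thick. Then, for all $n\ge16$ and $u\in\Ran P_n$,
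\[
 \|u\|^2_{L^2(\RR^2)}\le(\log n)^{C\log\log n}\,\|u\|^2_{L^2(\omega)},
\]
where $C$ depends only on $\theta$ and $B\varrho^2$.
\end{cor}

\subsubsection{The magnetic Schr\"odinger equation}
The functions $t\mapsto\ee^{-it\Lambda_n}$ are orthogonal on $(0,\pi/B)$. Hence, for every $u\in L^2(\RR^2)$,
\[
 \frac B\pi\int_0^{\pi/B}\|\ee^{-itH_B}u\|^2_{L^2(\omega)}\dd t=\sum_n\|P_nu\|^2_{L^2(\omega)}\ge\sum_nc_n(\omega)\|P_nu\|^2_{L^2(\RR^2)} .
\]

\begin{cor}
A measurable set $\omega\subset\RR^2$ is thick if and only if for every (equivalently, for some) $\eps>0$ there is $C>0$ such that
\[
 \|H_B^{-\eps}u\|^2_{L^2(\RR^2)}\le C\int_0^{\pi/B}\|\ee^{-itH_B}u\|^2_{L^2(\omega)}\dd t\qquad\text{for all }u\in L^2(\RR^2).
\]
\end{cor}

Indeed, thickness gives $c_n(\omega)\ge c_\eps\Lambda_n^{-2\eps}$ by~\eqref{eq:main}. Conversely, the inequality implies $\gamma_0(\omega)\ge c_0(\omega)>0$, and Lemma~\ref{lem:thick} applies.

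\subsubsection{Displacement of Landau levels}
The next statement is a quantitative form of the phenomenon studied for periodic potentials in~\cite{KR09}.

\begin{cor}
Let $V$ be measurable with $v\mathbf 1_\omega\le V\le B$ for some $v\in(0,B]$ and some thick set $\omega$. Then $H_B+V$ has no spectrum in $(\Lambda_n-B,\Lambda_n+vc_n(\omega)/2)$. In particular, the spectrum stays at distance at least $n^{-o(1)}$ from $\Lambda_n$.
\end{cor}

\begin{proof}
Put $P_+=\sum_{k\ge n}P_k$ and $P_-=1-P_+$. On $\Ran P_-$, the form of $H_B+V$ is at most $\Lambda_n-B$. For $u=P_nu+u'\in\Ran P_+$ in the operator domain,
\[
 \langle(H_B+V-\Lambda_n)u,u\rangle\ge2B\|u'\|^2+\tfrac12\|V^{1/2}P_nu\|^2-\|V^{1/2}u'\|^2\ge\tfrac12vc_n(\omega)\|u\|^2 .
\]
So for each $x$ in the stated interval there is $\delta>0$ with $\operatorname{Re}\langle(H_B+V-x)u,(P_+-P_-)u\rangle\ge\delta\|u\|^2$ on the whole domain. Hence $x$ lies in the resolvent set.
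\end{proof}

\section{Phase space inequalities}\label{sec:tools}

From now on, $c$ and $C$ denote positive universal constants that may change from line to line. We use the variable $z=\sqrt{B/2}\,(x_1+ix_2)$ and the measure $\mathrm dA=\mathrm d^2z/\pi$. Areas $|\cdot|$, $L^p$-norms and convolutions refer to $\mathrm dA$, and $B(w,s)$ is an open disc. For $\sigma>0$, let $\phi_\sigma(z)=\sigma^{-1}\ee^{-|z|^2/\sigma}$, and let $\phi_0$ be the unit point mass.

\subsection{Guiding centres}
Let $\cH=\ell^2(\NN_0)$, with standard basis $(e_k)$, annihilation operator $a$ and number operator $N=a^*a$. Inner products are linear in the first entry. With the Weyl operators $D(z)=\exp(za^*-\bar za)$, define
\[
 V_nf(z):=\langle f,D(z)e_n\rangle,\qquad \mu_f:=|V_0f|^2,\qquad f\in\cH .
\]
Each $V_n$ is an isometry into $L^2(\CC)$. The moduli of the elements of $\Ran P_n$ are exactly the functions $|V_nf|$; see Appendix~\ref{sec:aux}. Thus Theorem~\ref{thm:main} concerns the ratio $\int_\omega|V_nf|^2\dd A\big/\|f\|^2$, and its hypothesis reads
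\begin{equation}\label{eq:hyp}
 \mathbf 1_\omega*k_n\ge\gamma\quad\text{on }\CC .
\end{equation}
We identify the density $\mu_f$ with a measure of total mass $\|f\|^2$. It is the distribution of the guiding centre. Since $|V_nD(w)e_0|^2=k_n(\cdot-w)$, we have $c_n(\omega)\le\gamma_n(\omega)$.

For $w\in\CC$ and complex $q$ with $|q|\le1$, set
\[
 S_{w,q}:=D(w)\,q^N D(w)^* .
\]
For $q\in(0,1)$, this operator localises the guiding centre to distance about $(1-q)^{-1/2}$ from $w$. For $q=0$, it is the projection onto $D(w)e_0$.

\begin{lemma}\label{lem:average}
For $|q|<1$ and $\sigma(q):=|1-q|^2/(1-|q|^2)$,
\[
 (1-|q|^2)\int|V_nS_{w,q}f|^2\dd A(w)=|V_nf|^2*\phi_{\sigma(q)} .
\]
In particular, the case $q=0$ gives
\begin{equation}\label{eq:blur}
 k_n*\mu_f=|V_nf|^2*\phi_1 .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:weyl} and~\eqref{eq:symbol}, $S_{w,q}=\int b_q(\zeta)\,\ee^{\bar w\zeta-w\bar\zeta}D(\zeta)^*\dd A(\zeta)$, where $(1-|q|^2)|b_q|^2=\phi_{\sigma(q)}$. Plancherel's theorem in $w$ gives
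\[
 \int|V_nS_{w,q}f(z)|^2\dd A(w)=\int|b_q(\zeta)|^2\,|V_nf(z+\zeta)|^2\dd A(\zeta).\qedhere
\]
\end{proof}

For real $q\in(0,1)$, we write $\mathrm d\Pi=(1-q^2)\dd A(w)\dd A(z)$. By the lemma, the map $f\mapsto V_nS_{w,q}f(z)$ is an isometry from $\cH$ into $L^2(\Pi)$.

\subsection{Jensen-type inequalities}
Let $h_n:=-\int k_n\log k_n\dd A$. This is the entropy of a gamma distribution with variance $n+1$, so that
\begin{equation}\label{eq:entropy}
 \ee^{2h_n}\le2\pi\ee\,(n+1).
\end{equation}

\begin{lemma}\label{lem:jensen}
Let $f,g\in\cH$ and $F=V_nf$.
\begin{enumerate}[(a)]
\item For every $w\in\CC$,
\[
 \log\mu_f(w)-h_n\le\int k_n(z-w)\log|F(z)|^2\dd A(z).
\]
\item Let $0<q<1$ and $\sigma=\frac{1-q}{1+q}$. Put $F_w=V_nS_{w,q}f$, $G_w=V_nS_{w,q}g$ and $J=|V_ng|^2*\phi_\sigma$. There is a probability measure $\Psi$, which is an average of Gaussians $\phi_s$ with $0\le s\le1/\sigma$, such that for all $\delta>0$
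\[
 \int|G_w(z)|^2\log\bigl(|F_w(z)|+\delta\bigr)\dd\Pi\le\int(J*\Psi)\log\bigl(|F|+\delta\bigr)\dd A .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_{w,\alpha}z=w+\ee^{-i\alpha}(z-w)$. By~\eqref{eq:weyl}, and since $e_n$ is an eigenvector of $N$,
\begin{equation}\label{eq:rotation}
 |V_nS_{w,q\ee^{i\alpha}}f|=|V_nS_{w,q}f|\circ R_{w,\alpha}\qquad(0\le q\le1).
\end{equation}
For fixed $w$ and $z$, the function $q\mapsto V_nS_{w,q}f(z)$ is holomorphic in the unit disc and continuous on its closure, because $N\ge0$. By~\eqref{eq:rotation}, its modulus at $\ee^{i\alpha}$ equals $|F(R_{w,\alpha}z)|$. Let $p_q$ be the Poisson kernel, normalised as a probability density. Since $\log(|\cdot|+\delta)$ is subharmonic for $\delta\ge0$,
\begin{equation}\label{eq:poisson}
 \log\bigl(|V_nS_{w,q}f(z)|+\delta\bigr)\le\int_0^{2\pi}p_q(\alpha)\log\bigl(|F(R_{w,\alpha}z)|+\delta\bigr)\dd\alpha .
\end{equation}

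For (a), take $q=\delta=0$ and note that $|V_nS_{w,0}f|^2=\mu_f(w)k_n(\cdot-w)$. Multiply~\eqref{eq:poisson} by the rotation invariant density $k_n(z-w)$ and integrate.

For (b), multiply~\eqref{eq:poisson} by $|G_w(z)|^2$ and integrate against $\Pi$. On the right-hand side, substitute $R_{w,\alpha}z$ for $z$. By~\eqref{eq:rotation}, the weight becomes $|V_nS_{w,q\ee^{-i\alpha}}g|^2$. By Lemma~\ref{lem:average}, integration in $w$ turns it into $|V_ng|^2*\phi_{\sigma(q\ee^{-i\alpha})}$. Since $\sigma\le\sigma(q\ee^{-i\alpha})\le1/\sigma$, we may take $\Psi=\int p_q(\alpha)\phi_{\sigma(q\ee^{-i\alpha})-\sigma}\dd\alpha$.
\end{proof}

Part (a) suffices for the polynomial bound.

\begin{proof}[Proof of~\eqref{eq:poly}]
Put $u_1=(\mathbf 1_\omega|F|^2)*k_n$, $u_2=|F|^2*k_n\ge u_1$ and $p=\mathbf 1_\omega*k_n\ge\gamma$. Split the integral in Lemma~\ref{lem:jensen}\,(a) into $\omega$ and its complement, and use the concavity of the logarithm on each part. This gives
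\[
 \ee^{-h_n}\mu_f\le\Bigl(\frac{u_1}p\Bigr)^p\Bigl(\frac{u_2}{1-p}\Bigr)^{1-p}\le2u_1^\gamma u_2^{1-\gamma}.
\]
By H\"older's inequality, $\ee^{-h_n}\|f\|^2\le2\|F\|_{L^2(\omega)}^{2\gamma}\|f\|^{2(1-\gamma)}$. The claim follows from~\eqref{eq:entropy} and $8\pi\ee<70$.
\end{proof}

\subsection{Localisation}
In the remainder of this section and in Section~\ref{sec:proof}, $n$ is large, and
\[
 r:=\sqrt n,\qquad L:=\log n .
\]
A number is called \emph{dyadic} if it belongs to $\{1,2,4,\dots\}$. We call a quantity \emph{negligible} if it is bounded by $C\ee^{-cL^2}$.

For a set $W\subset\CC$, let
\[
 \cR(W):=\bigl\{z\colon\bigl||z-v|-r\bigr|<L\text{ for some }v\in W\bigr\}
\]
be the union of the associated rings, and let $\cR^+(W)$ be the $L$-neighbourhood of $\cR(W)$. If $W$ is covered by discs with radii $s_j\in[1,Cr]$, then
\begin{equation}\label{eq:area}
 |\cR^+(W)|\le CLr\sum_js_j .
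\end{equation}
For measurable $W$, define $T_Wf:=\int_WV_0f(v)\,D(v)e_0\dd A(v)$. The map $W\mapsto T_W$ is additive, $T_\CC$ is the identity, and
\[
 \|T_Wf\|^2\le\langle T_Wf,f\rangle=\mu_f(W).
\]

\begin{lemma}\label{lem:local}
Let $1/3\le q\le1$, $\beta_w:=\ee^{-(1-q)|\cdot-w|^2}$, $\nu:=\beta_w\mathbf 1_W\mu_f$ and $h:=S_{w,q}T_Wf$. Then $\mu_h\le36\,\phi_6*\nu$, and in particular $\|h\|^2\le36\,\nu(\CC)$. If $\Omega'$ is the $1$-neighbourhood of a measurable set $\Omega$, then
\begin{equation}\label{eq:local}
 \int_\Omega|V_nh|^2\dd A\le C\int_{\Omega'}k_n*\phi_6*\nu\dd A .
\end{equation}
Consequently, $\int_{\CC\setminus\cR(W)}|V_nh|^2\dd A\le C\ee^{-cL^2}\nu(\CC)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:kernel},
\[
 |V_0h(v)|\le\int_W\ee^{-|v-v'|^2/6}\beta_w(v')^{1/2}|V_0f(v')|\dd A(v').
\]
The Cauchy-Schwarz inequality gives the bound on $\mu_h$. Inequality~\eqref{eq:local} follows from~\eqref{eq:blur} and $\mathbf 1_\Omega\le C\,\mathbf 1_{\Omega'}*\phi_1$. The last claim follows from~\eqref{eq:local} and~\eqref{eq:ringtail}.
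\end{proof}

\subsection{Interference of rings}
For a finite measure $\nu\ge0$, write $\nu^*(s):=\sup_x\nu(B(x,s))$. Part (b) of the next lemma is the central estimate. It says that the fine structure of an intensity is controlled by the small-scale concentration of the guiding centres alone.

\begin{lemma}\label{lem:L2}
In the following sums, $s$ runs through dyadic numbers.
\begin{enumerate}[(a)]
\item Every finite measure $\nu\ge0$ satisfies
\[
 \|k_n*\nu\|_2^2\le\frac Cr\,\nu(\CC)\sum_s\frac{\nu^*(s)}s .
\]
\item Let $\rho\le r/L$ be dyadic, $g\in\cH$ and $J=|V_ng|^2*\phi_{1/(2\rho^2)}$. Then
\[
 \|J-J*\phi_1\|_2^2\le\frac Cr\,\|g\|^2\sum_{s\le\rho}\frac{\mu_g^*(s)}s .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use the symplectic Fourier transform and the functions $\chi_g$ and $\ell_n$ from Appendix~\ref{sec:aux}. For $s^2/2\le\sigma\le2s^2$, covering the plane by discs of radius $s$ gives
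\begin{equation}\label{eq:gauss}
 \int|\hat\nu|^2\ee^{-\sigma|\zeta|^2}\dd A=\int\phi_\sigma*\nu\dd\nu\le Cs^{-2}\nu(\CC)\,\nu^*(s).
\end{equation}

(a). By~\eqref{eq:fourier}, $\hat k_n=\ell_0\ell_n$. Using~\eqref{eq:laguerre} for $|\zeta|\le r$ and $|\ell_n|\le1$ otherwise, we obtain
\[
 |\hat k_n(\zeta)|^2\le\frac{C\ee^{-|\zeta|^2/2}}{r|\zeta|}\le\frac Cr\sum_ss\,\ee^{-s^2|\zeta|^2/2}.
\]
Now apply Plancherel's theorem and~\eqref{eq:gauss}.

(b). By~\eqref{eq:fourier}, the square of the norm equals $\int|\chi_g|^2M\dd A$, where
\[
 M(\zeta)=\ell_n(\zeta)^2\bigl(1-\ee^{-|\zeta|^2}\bigr)^2\ee^{-|\zeta|^2/\rho^2}
 \le\frac{C\ee^{-|\zeta|^2/(2\rho^2)}}{r(1+|\zeta|)}
 \le\frac Cr\sum_{s\le\rho}\frac1s\,\ee^{-|\zeta|^2/(2s^2)} .
\]
For $|\zeta|\le r$, the first inequality follows from~\eqref{eq:laguerre}. For $|\zeta|>r$, it holds because $y=|\zeta|/\rho\ge L$ and $r(1+|\zeta|)\le2ny^2\le C\ee^{y^2/2}$.

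Again by~\eqref{eq:fourier}, the function $|\chi_g|^2$ is its own Fourier transform, and $|\chi_g|^2=|\hat\mu_g|^2\ee^{|\zeta|^2}$. Hence, by~\eqref{eq:gauss},
\begin{align*}
 \int|\chi_g|^2\ee^{-|\zeta|^2/(2s^2)}\dd A&=\int|\chi_g|^2\phi_{1/(2s^2)}\dd A\\
 &=2s^2\int|\hat\mu_g|^2\ee^{-(2s^2-1)|\zeta|^2}\dd A\le C\|g\|^2\mu_g^*(s).
\end{align*}
Summation over $s$ proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to prove the lower bound in~\eqref{eq:main}. If $n$ is bounded by a universal constant, or if $\gamma<1/L$, then this bound follows from~\eqref{eq:poly}. We therefore assume that $n$ exceeds a sufficiently large universal constant and that~\eqref{eq:hyp} holds with $\gamma\ge1/L$. The core of the matter is a statement on the scale of one orbit.

\begin{prop}\label{prop:local}
Let $\|f\|\le1$ and $\mu_f(B(0,r))\ge L^{-1/2}$. Then
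\[
 \int_{\omega\cap B(0,5r)}|V_nf|^2\dd A\ge\vartheta:=\exp\bigl(-C\gamma^{-2}(\log L)^2\bigr).
\]
\end{prop}

We first show how the theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in\cH$. For $x\in r(\ZZ+i\ZZ)$, put $f_x=T_{B(x,10r)}f$ and $m_x=\mu_f(B(x,10r))\ge\|f_x\|^2$. Hypothesis~\eqref{eq:hyp} is translation invariant. So either $\mu_{f_x}(B(x,r))\le L^{-1/2}m_x$, or Proposition~\ref{prop:local} applies to $m_x^{-1/2}D(x)^*f_x$ and $\omega-x$. In both cases,
\[
 \mu_{f_x}(B(x,r))\le L^{-1/2}m_x+\vartheta^{-1}\int_{\omega\cap B(x,5r)}|V_nf_x|^2\dd A .
\]
Lemma~\ref{lem:local} with $q=1$, together with~\eqref{eq:ringtail}, gives
\[
 \mu_{f-f_x}(B(x,r))+\int_{B(x,5r)}|V_n(f-f_x)|^2\dd A\le C\int_{|v-x|\ge10r}\ee^{-c|v-x|^2}\dd\mu_f(v).
\]
The sum of the right-hand side over $x$ is at most $C\ee^{-cn}\|f\|^2$. The discs $B(x,r)$ cover the plane, and the discs $B(x,10r)$ have bounded overlap. Summation therefore yields
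\[
 \|f\|^2\le C\bigl(L^{-1/2}+\vartheta^{-1}\ee^{-cn}\bigr)\|f\|^2+C\vartheta^{-1}\int_\omega|V_nf|^2\dd A .
\]
Since $\log(1/\vartheta)\le CL^2(\log L)^2$, the first term on the right can be absorbed.
\end{proof}

The rest of this section proves Proposition~\ref{prop:local}. We write $F=V_nf$ and $\mu=\mu_f$.

The plan is to construct a probability density $\Theta$ that gives substantial weight to $\omega$ and against which $\log|F|$ has a large mean. We look for the smallest scale at which $\mu$ reaches a fixed fraction of its maximal linear density. If this scale is small, then single rings are bright enough, and Lemma~\ref{lem:jensen}\,(a) applies. Otherwise we use Lemma~\ref{lem:jensen}\,(b), where $g$ is the part of $f$ that is dilute on small scales. Lemma~\ref{lem:L2} then shows that $\Theta$ cannot avoid $\omega$.

\subsection{Choice of a density and a scale}\label{subsec:scale}
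Fix the parameters
\[
 \eta:=\gamma/32,\qquad I:=\lceil6\eta^{-1}\log L\rceil\le CL\log L,\qquad K:=L^{30}.
\]
Let $\mathcal M(w)\le1$ be the maximum of $\mu(B(w,s))/s$ over dyadic $s\le r$. The points of $B(0,r)$ with $\mathcal M\le n^{-2}$ have $\mu$-measure at most $C/n$. Hence there is $A\in[n^{-2},1]$ such that the points of $B(0,r)$ with $A/2<\mathcal M\le A$ have $\mu$-measure at least $cL^{-3/2}$. Put
\[
 t:=AK^{-I-1},\qquad t_i:=tK^i .
\]
For each such point $w$, consider the smallest dyadic $s$ with $\mu(B(w,s))>ts$. There are at most $CL$ possible values. So there is a set $W\subset B(0,r)$ of such points, with $\mu(W)\ge L^{-3}$, on which this smallest value is one and the same number $R\le r$.

By construction and the Vitali covering argument, $W$ has the following properties.
\begin{enumerate}[(W1)]
\item For $w\in W$ and dyadic $s$, we have $\mu(B(w,s))\le ts$ if $s<R$, and $\mu(B(w,s))\le As$ if $s\le r$.
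\item $W$ is covered by at most $1/(tR)$ discs of radius $2R$.
\item $W$ is covered by discs of radii $2s_j$, where $R\le s_j\le r$ and $\sum_js_j\le2/A$.
\end{enumerate}
Finally, set
\[
 \kappa:=L^3(A/r)^{1/2},\qquad\tau:=L^{-6}(t/r)^{1/2}.
\]

\begin{lemma}\label{lem:weight}
There is a probability density $\Theta$ on $\CC$ such that
\begin{enumerate}[(a)]
\item $\int_{\omega\cap B(0,5r)}\Theta\dd A\ge\gamma/2$;
\item $\|\Theta\|_2\le\kappa$;
\item $\int\Theta\log(|F|+\eps\tau)\dd A\ge\log\tau+\frac\gamma4\log\eps$ for all $\eps\in(0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $E=\omega\cap B(0,5r)$ and $p=\int_E\Theta\dd A\ge\gamma/2$. Take any $\eps\in(0,1]$ with $\eps\ge\|F\|_{L^2(E)}$. By (b), we have $\int_E\Theta|F|\dd A\le\kappa\eps$ and $\int\Theta|F|\dd A\le\kappa$. Since $\tau\le\kappa$, concavity of the logarithm on $E$ and on its complement gives
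\[
 \int\Theta\log(|F|+\eps\tau)\dd A\le p\log\frac{2\kappa\eps}p+(1-p)\log\frac{2\kappa}{1-p}\le\log(4\kappa)+\frac\gamma2\log\eps .
\]
Comparison with (c) shows that $\eps\ge(\tau/4\kappa)^{4/\gamma}$. It remains to note that
\[
 \log(4\kappa/\tau)=\log\bigl(4L^9K^{(I+1)/2}\bigr)\le C\gamma^{-1}(\log L)^2 .\qedhere
\]
\end{proof}

We prove Lemma~\ref{lem:weight} separately for $R\le2L^4$ and for $R>2L^4$.

\subsection{Concentrated guiding centres}
Suppose that $R\le2L^4$. Put $\nu=\mathbf 1_W\mu$ and $\Theta=k_n*\nu/\mu(W)$.

By~\eqref{eq:hyp}, $\int_\omega\Theta\dd A\ge\gamma$, and by~\eqref{eq:ringtail} the mass of $\Theta$ outside $B(0,5r)$ is negligible. This proves (a).

By (W1) and $W\subset B(0,r)$, we have $\nu^*(s)\le CA\min\{s,r\}$. Lemma~\ref{lem:L2}\,(a) gives $\|\Theta\|_2^2\le CL^4A/r$, which proves (b).

By (W2), $|W|\le8L^4/t$. Average Lemma~\ref{lem:jensen}\,(a) with respect to $\nu/\mu(W)$, and use the convexity of $x\log x$ and~\eqref{eq:entropy}. This gives
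\[
 \int\Theta\log|F|^2\dd A\ge\log\frac{\mu(W)}{|W|}-h_n\ge\log\frac{ct}{L^7r}\ge\log\tau^2,
\]
which implies (c).

\subsection{Dilute guiding centres}
Suppose now that $R>2L^4$. Let $\rho$ be the dyadic number with $L^4\rho\le R<2L^4\rho$, and define $q$ by $\frac{1-q}{1+q}=\frac1{2\rho^2}$. Then $q\ge1/3$ and $\frac1{2\rho^2}\le1-q\le\frac1{\rho^2}$. For every $v\in\CC$, we thus have
\begin{equation}\label{eq:beta}
 (1-q^2)\int\beta_w(v)\dd A(w)\le2,\qquad(1-q^2)\int_{|w-v|\ge L\rho}\beta_w(v)\dd A(w)\le2\ee^{-L^2/2}.
\end{equation}

\subsubsection*{Step 1: the dilute part of $f$}
For $0\le i\le I+1$, put
\begin{gather*}
 \cN_i:=\{v\colon\dist(v,W)\le2iL\rho\},\\
 W_i:=\{v\in\cN_i\colon\mu(B(v,s))\le t_is\text{ for all dyadic }s<R\}.
\end{gather*}
All these sets lie within distance $R/8$ of $W$, and $W\subset W_0\subset W_1\subset\dots$ by (W1). Since $\mu(W)\ge L^{-3}$, $\mu(\CC)\le1$ and $(1+\eta)^{I+1}>L^3$, there is $i\le I$ with
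\begin{equation}\label{eq:pigeon}
 \mu(W_{i+1}\setminus W_i)\le\eta m,\qquad\text{where } m:=\mu(W_i)\ge L^{-3}.
\end{equation}
Fix this $i$, and note that $t_i\le A/K$. Put $\nu=\mathbf 1_{W_i}\mu$ and $g=T_{W_i}f$, so that $\|g\|^2\le m$. For dyadic $s$,
\begin{equation}\label{eq:frostman}
 \nu^*(s)\le2t_is\quad\text{if }s\le R/4,\qquad\nu^*(s)\le CA\min\{s,r\}\quad\text{in general}.
\end{equation}
The first bound follows from the definition of $W_i$. For $R/2\le s\le r/4$, a disc of radius $s$ that meets $W_i$ is contained in $B(w,4s)$ for some $w\in W$, so (W1) applies. For $s>r/4$, cover $W_i\subset B(0,2r)$ by boundedly many discs whose dyadic radius lies in $(r/8,r/4]$.

Let $F_w$, $G_w$, $J$ and $\Psi$ be as in Lemma~\ref{lem:jensen}\,(b). We shall take
\[
 \Theta:=\|g\|^{-2}\,J*\Psi .
\]

\subsubsection*{Step 2: $F_w$ is close to $G_w$ where $G_w$ has its mass}
Let $\cC:=\{w\colon\dist(w,W_i)<L\rho\}$. For $w\in\cC$, put $H_w:=B(w,L\rho)\setminus W_{i+1}$. Consider the open set
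\[
 \cG_1:=\{(w,z)\colon w\in\cC,\ z\in\cR(H_w)\}
\]
and the set
\[
 \cG:=\{(w,z)\colon w\in\cC,\ z\in\cR(B(w,L\rho))\}\setminus\cG_1 .
\]
We claim that
\begin{align}
 \int_{\CC^2\setminus\cG}|G_w|^2\dd\Pi&\le CL^{-10},\label{eq:G1}\\
 \Bigl(\int_\cG|F_w-G_w|^2\dd\Pi\Bigr)^{1/2}&\le(\eta m)^{1/2}+C\ee^{-cL^2},\label{eq:G2}\\
 \Pi(\cG)&\le CL^6r/t .\label{eq:G3}
\end{align}

For~\eqref{eq:G1}, we first estimate the integral over $\cG_1$. Let $w\in\cC$. Then $B(w,L\rho)\subset\cN_{i+1}$. Hence every $v\in H_w$ is the centre of a disc of dyadic radius $s<R$ with $\mu(B(v,s))>Kt_is$, and this disc lies in $B(w,2R)$. The Vitali argument and~\eqref{eq:area} give
\[
 |\cR^+(H_w)|\le\frac{CLr}{Kt_i}\,\mu(B(w,2R)).
\]
By~\eqref{eq:frostman}, the measure $\nu_w:=\beta_w\nu$ satisfies $\nu_w^*(s)\le Ct_i\min\{s,\rho\}$. So Lemma~\ref{lem:L2}\,(a) gives $\|k_n*\nu_w\|_2^2\le CLt_i\nu_w(\CC)/r$. By~\eqref{eq:local} and the Cauchy-Schwarz inequality,
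\[
 \int_{\cR(H_w)}|G_w|^2\dd A\le CLK^{-1/2}\bigl(\mu(B(w,2R))\,\nu_w(\CC)\bigr)^{1/2}.
\]
We integrate in $w$, using the Cauchy-Schwarz inequality once more and~\eqref{eq:beta}. This yields
\[
 \int_{\cG_1}|G_w|^2\dd\Pi\le CLK^{-1/2}R/\rho\le CL^{-10}.
\]
On the complement of $\cG\cup\cG_1$, write $g=T_{W_i\cap B(w,L\rho)}f+T_{W_i\setminus B(w,L\rho)}f$. The second term contributes a negligible amount, by Lemma~\ref{lem:local} and~\eqref{eq:beta}. The first term vanishes for $w\notin\cC$. For $w\in\cC$, its contribution from outside $\cR(B(w,L\rho))$ is negligible for the same reasons. This proves~\eqref{eq:G1}.

For~\eqref{eq:G2}, let $w\in\cC$ and write
\[
 f-g=T_{W_{i+1}\setminus W_i}f+T_{H_w}f+T_{O_w}f,\qquad O_w:=\CC\setminus\bigl(W_{i+1}\cup B(w,L\rho)\bigr).
\]
The first term does not depend on $w$. By~\eqref{eq:pigeon} and the isometry into $L^2(\Pi)$, it contributes at most $(\eta m)^{1/2}$. By Lemma~\ref{lem:local} and~\eqref{eq:beta}, the second term is negligible off $\cG_1$, and the third is negligible altogether.

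Finally, (W2) gives $|\cC|\le9R/t$, and~\eqref{eq:area} gives $|\cR(B(w,L\rho))|\le CL^2r\rho$. Since $1-q^2\le2\rho^{-2}$, this proves~\eqref{eq:G3}.

\subsubsection*{Step 3: proof of (c)}
By the isometry, $m=\langle g,f\rangle=\int G_w\overline{F_w}\dd\Pi$. Also $\|f-g\|\le1$. Therefore~\eqref{eq:G1} and~\eqref{eq:G2} imply
\[
 \bigl|m-\|g\|^2\bigr|=\Bigl|\int G_w\overline{(F_w-G_w)}\dd\Pi\Bigr|\le\eta^{1/2}m+CL^{-5}\le\frac m2 ,
\]
so that $\|g\|^2\ge m/2$. In particular, $\Theta$ is a well-defined probability density.

Let $Z=\{(w,z)\colon|F_w(z)|<\tau\}$. On $Z$, we have $|G_w|^2\le2\tau^2+2|F_w-G_w|^2$. By~\eqref{eq:G1}--\eqref{eq:G3}, and since $\eta m\ge L^{-4}/32$,
\[
 \int_Z|G_w|^2\dd\Pi\le CL^{-6}+3\eta m\le4\eta m\le\frac\gamma4\,\|g\|^2 .
\]
The function $\log(|F_w|+\eps\tau)$ is at least $\log\tau$ outside $Z$, and at least $\log\tau+\log\eps$ everywhere. So Lemma~\ref{lem:jensen}\,(b) with $\delta=\eps\tau$ proves (c).

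\subsubsection*{Step 4: proof of (a) and (b)}
By Lemma~\ref{lem:local}, $\mu_g\le36\,\phi_6*\nu$, and hence $\mu_g^*\le36\,\nu^*$. Lemma~\ref{lem:L2} and~\eqref{eq:frostman} give
\begin{equation}\label{eq:highlow}
 \|J-J*\phi_1\|_2^2\le CLt_im/r,\qquad\|k_n*\mu_g\|_2^2\le CLAm/r .
\end{equation}
By~\eqref{eq:blur}, $J*\phi_1=k_n*\mu_g*\phi_{1/(2\rho^2)}$. Thus
\[
 \|\Theta\|_2\le\|g\|^{-2}\|J\|_2\le C\Bigl(\frac{LA}{mr}\Bigr)^{1/2}\le\kappa ,
\]
which is (b).

By Lemma~\ref{lem:local}, both $J$ and $J*\phi_1$ have negligible mass outside $\cR^+(W_i)$. By (W3), the set $W_i$ is covered by discs of radii $3s_j$, so~\eqref{eq:area} gives $|\cR^+(W_i)|\le CLr/A$. Together with~\eqref{eq:highlow}, this yields
\[
 \|J-J*\phi_1\|_1\le CL(t_i/A)^{1/2}+C\ee^{-cL^2}\le CL^{-14}.
\]
The function $J*\phi_1*\Psi$ is the convolution of $k_n$ with a positive measure of mass $\|g\|^2$. By~\eqref{eq:hyp}, its integral over $\omega$ is at least $\gamma\|g\|^2$. Consequently,
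\[
 \int_\omega\Theta\dd A\ge\gamma-CL^{-11}.
\]
Finally, $\cR^+(W_i)\subset B(0,4r)$, and $\Psi$ is an average of Gaussians $\phi_s$ with $s\le2r^2L^{-8}$. So the mass of $\Theta$ outside $B(0,5r)$ is negligible. Since $\gamma\ge1/L$, this proves (a) and completes the proof of Lemma~\ref{lem:weight}.\qed

\appendix

\section{Auxiliary material}\label{sec:aux}

\subsection{Weyl operators}
The following formulas are standard; see~\cite{CG69} and~\cite[Chapter~1]{Fol89}. The Weyl operators satisfy
\begin{equation}\label{eq:weyl}
 D(z)D(w)=\ee^{i\operatorname{Im}(z\bar w)}D(z+w),\qquad\ee^{i\alpha N}D(z)\ee^{-i\alpha N}=D(\ee^{i\alpha}z).
\end{equation}
Every trace class operator has the weak expansion $T=\int\tr(TD(\zeta))\,D(\zeta)^*\dd A(\zeta)$. With $\chi_f(\zeta):=\langle D(\zeta)f,f\rangle$ and the Laguerre polynomial $L_n$, we have
\[
 \ell_n(\zeta):=\chi_{e_n}(\zeta)=\ee^{-|\zeta|^2/2}L_n(|\zeta|^2).
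\]
The generating function of the Laguerre polynomials gives, for $|q|<1$,
\begin{equation}\label{eq:symbol}
 q^N=\int b_q(\zeta)D(\zeta)^*\dd A(\zeta),\qquad b_q(\zeta)=\frac1{1-q}\exp\Bigl(-\frac{1+q}{1-q}\,\frac{|\zeta|^2}2\Bigr).
\end{equation}
From $D(v)e_0=\ee^{-|v|^2/2}\sum_kv^ke_k/\sqrt{k!}$, one obtains for $0\le q\le1$
\begin{equation}\label{eq:kernel}
 |\langle S_{w,q}D(v')e_0,D(v)e_0\rangle|=\exp\Bigl(-\frac q2|v-v'|^2-\frac{1-q}2\bigl(|v-w|^2+|v'-w|^2\bigr)\Bigr).
\end{equation}

The symplectic Fourier transform $\hat\varphi(\zeta)=\int\varphi(z)\ee^{\zeta\bar z-\bar\zeta z}\dd A(z)$ is unitary on $L^2(\CC)$. It turns convolutions into products, and $\hat\phi_\sigma=\ee^{-\sigma|\cdot|^2}$. Expanding the rank one operator $\langle\cdot,h\rangle h$ in Weyl operators shows that
\begin{equation}\label{eq:fourier}
 \bigl(|\langle f,D(\cdot)h\rangle|^2\bigr)^\wedge=\chi_f\,\overline{\chi_h}\qquad(f,h\in\cH).
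\end{equation}

The range of $V_n$ has the reproducing kernel $\langle D(w)e_n,D(z)e_n\rangle$, which equals $\ell_n(z-w)$ times a phase $\ee^{\pm i\operatorname{Im}(z\bar w)}$. After the scaling $z=\sqrt{B/2}\,(x_1+ix_2)$, and up to complex conjugation, this is the well-known integral kernel of $P_n$; cf.~\cite[Section~3]{PT23}. This justifies the identification made in Section~\ref{sec:tools}.

We have $|\ell_n|\le1$, and the classical bounds for Laguerre functions~\cite[Lemma~1.5.3]{Tha93} give
\begin{equation}\label{eq:laguerre}
 \ell_n(\zeta)^2\le\frac C{\sqrt n\,|\zeta|}\qquad\text{for }0<|\zeta|\le\sqrt n .
\end{equation}

\subsection{Rings and thick sets}
As a function of $s=|z|$, the logarithm of $k_n$ has its maximum at $r=\sqrt n$ and has second derivative $-2-2n/s^2$. By Stirling's formula, the maximum of $k_n$ is comparable to $1/(1+r)$. Hence $k_n(z)\le C(1+r)^{-1}\ee^{-(|z|-r)^2}$, and therefore
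\begin{equation}\label{eq:ringtail}
 \int_{||z|-r|\ge y}(k_n+k_n*\phi_6)\dd A\le C\ee^{-cy^2}\qquad(y\ge0).
\end{equation}
In the same way, $k_n(z)\ge c(1+r)^{-1}\ee^{-2(|z|-r)^2}$ for $|z|\ge r$.

\begin{lemma}\label{lem:thick}
If $\omega$ is $(\theta,\varrho)$-thick, then $\gamma_n(\omega)\ge c\,\theta\,\ee^{-32B\varrho^2}$ for all $n\in\NN_0$. If $\gamma_n(\omega)>0$ for some $n$, then $\omega$ is thick.
\end{lemma}

\begin{proof}
In the variable $z$, the set $\omega$ is thick at scale $l_0=\varrho\sqrt{B/2}$. It is then also thick, with the same $\theta$, at the scale $l=\lceil1/l_0\rceil l_0\in[1,1+l_0]$. For every $w$, the annulus $r\le|z-w|\le r+4l$ contains disjoint squares of side $l$ with total area at least $c(1+r)$. On this annulus, $k_n(z-w)\ge c(1+r)^{-1}\ee^{-32l^2}$. Since $32l^2\le64+32B\varrho^2$, the first claim follows.

For the second claim, choose $s$ such that $k_n$ has mass at most $\gamma_n(\omega)/2$ outside $B(0,s)$. Since $k_n\le1$, we obtain $|\omega\cap B(w,s)|\ge\gamma_n(\omega)/2$ for all $w$.
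\end{proof}

\end{document}
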